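# Surface magnetic catalysis beyond the local density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Nambu–Jona-Lasinio model in a magnetized cylinder with the no-flux boundary condition, for which a boundary enhancement of the dynamical mass was found numerically in the local density approximation. We remove this approximation and minimize the mean-field free energy over scalar and pseudoscalar fields that depend on all three coordinates. For large radius $R$ at fixed $G(eBR)^2$, we prove that the mass profile is given by a one-dimensional gap equation. The critical coupling falls as $(eBR)^{-2}$ and is 2.10 times the local density prediction. At fixed coupling $G$ and cutoff $\Lambda$, the mass on the wall grows as $G\Lambda(eBR)^2/8\pi^2$ for any temperature, chemical potential, and causal rotation. This growth disappears for the gauge-covariant spectral boundary condition.

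## I. Introduction

A magnetic field reorganizes the low-energy states of charged fermions, and with them the vacuum of any theory in which those fermions pair. The best known consequence for quark matter is magnetic catalysis: the gapless lowest Landau level lets a chiral condensate form at arbitrarily weak attraction [1]. That argument concerns an unbounded system. The matter produced in heavy-ion collisions is small, and rigidly rotating matter needs a boundary to remain causal. It is therefore important to know what a boundary does to the catalysis.

Chen, Fukushima, Huang, and Mameda addressed this question for a cylinder with a no-flux boundary condition [2]. They found that spin-down modes pile up at the wall, and that the dynamical mass of the Nambu–Jona-Lasinio (NJL) model rises there. They named the effect surface magnetic catalysis. The mass was computed numerically in the local density approximation (LDA), which neglects its gradients. They noted that this approximation is doubtful precisely at the wall, and argued that the effect should survive without it.

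As far as we know, this has remained open. The extension to rotating matter also uses the LDA [3,4]. Self-consistent solutions in this geometry have been obtained numerically, in 2+1 dimensions and at $B=0$ [5]. For the MIT bag condition, the free spectrum and its edge states are well studied [6,7].

Related ideas come from condensed matter. Flat bands of exponentially decaying states produce magnetism at zigzag edges of graphene [8] and surface superconductivity [9]. Our projection onto edge modes follows the same idea. For BCS theory, a boundary enhancement of the critical temperature has been proved from the linearized gap equation [10].

In this paper we solve the nonlinear problem of Ref. [2] for large $R$, without the LDA and without a symmetry ansatz. We obtain the minimum of the free energy, the mass profile, and the critical line. The effect survives, but the LDA overestimates the surface coupling by a factor of about two. We also find that its size is set by a parameter of the boundary condition. All results are derived analytically within mean-field theory.

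## II. Dirac modes with a spectral boundary

We take a cylinder of radius $R$ in the field $B\hat z$, use the symmetric gauge, and write $b=eB>0$ and $\alpha=bR^2/2$. In the chiral representation the massless Hamiltonian is

$$
H_0=\mathrm{diag}(h,-h),\qquad h=Q+\sigma_zp,\qquad Q=\boldsymbol\sigma_\perp\cdot(-i\nabla-e\boldsymbol A)_\perp ,
$$

where $p$ is the longitudinal momentum. Note that $h^2=Q^2+p^2$. A two-component spinor with total angular momentum $j\in\mathbb Z+\frac12$ has the form

$$
\psi=\frac{1}{\sqrt{2\pi r}}\begin{pmatrix}u(r)\,e^{i(j-1/2)\theta}\\ -i\,d(r)\,e^{i(j+1/2)\theta}\end{pmatrix}.
$$

The operator $Q$ maps $(u,d)$ to $(a^\dagger d,\,au)$, where

$$
a=\partial_r+W,\qquad a^\dagger=-\partial_r+W,\qquad W(r)=\frac{br}{2}-\frac jr .
$$

For both chiralities we impose

$$
u(R)=0\quad(j>j_0),\qquad d(R)=0\quad(j\le j_0),\qquad j_0=(1-\eta)\alpha, \tag{1}
$$

with fixed $\eta\in[0,1]$. Each of these conditions removes the flux through the wall and preserves chiral symmetry. The choice $\eta=1$ is that of Ref. [2].

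For $\eta=0$ the two cases in Eq. (1) are separated by the sign of the gauge-covariant tangential momentum

$$
\kappa_j=W(R)=\frac{\alpha-j}{R}.
$$

This is the Atiyah–Patodi–Singer (APS) condition [11,12]. The departure from it is measured by

$$
k=\frac{\alpha-j_0}{R}=\frac{\eta\,eBR}{2}. \tag{2}
$$

We denote by $\psi_n$ the orthonormal eigenfunctions of $Q^2$ with definite $j$ and spin, and by $p_n^2$ their eigenvalues. The depth below the wall is $s=R-r$. In estimates, lengths are measured in units of the inverse cutoff and $R$ is large. Constants $C$ depend only on parameters that are held fixed, and never on $R$.

## III. Flat band of edge modes

For $j_0<j<\alpha$ the spin-down component is not forced to vanish at the wall, and $0<\kappa_j<k$. The solution of $a^\dagger d=0$ then decays inward as $e^{-\kappa_js}$. We call the lowest spin-down mode of such a channel an *edge mode* if $\kappa_j\ge\sqrt k$. We compare it with the function $e_j$ defined by

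$$
u=0,\qquad d=\sqrt{2\kappa_j}\,e^{-\kappa_js}\quad(s<1),\qquad d=0\quad(s\ge1).
$$

For all other modes we set $e_n=0$. When $\eta=0$ there are no edge modes.

In Appendix A we prove that edge modes have $p_j\le Ce^{-\kappa_j/3}$, and that for every $\lambda\geq0$

$$
\sum_{p_n\le\lambda}|\psi_n(\boldsymbol r)-e_n(\boldsymbol r)|^2\le C(1+\lambda)^4\times\begin{cases}1+k,&s<1,\\ 1,&s\ge1.\end{cases} \tag{3}
$$

The $\kappa_j$ are spaced by $1/R$, so that $\sum_j|e_j|^2=n(s)+O(k)$ for $s<1$, with

$$
n(s)=\int_0^k\frac{d\kappa}{2\pi}\,2\kappa e^{-2\kappa s}=\frac{1-(1+2ks)e^{-2ks}}{4\pi s^2}. \tag{4}
$$

This is the mode accumulation of Ref. [2] in closed form. The layer has thickness $1/k$, its density on the wall is $k^2/2\pi$, and it holds $kR=\eta\alpha$ modes to leading order. For $\eta=1$ that is as many as the whole lowest Landau level.

The regulator may be any bounded, nonincreasing, exponentially decaying function $f\ge0$ of $|H_0|$. We define $\Lambda=\int_0^\infty f(p)\,dp>0$. This is the usual cutoff parameter both for a step function and for the smooth function of Ref. [2]. The regulated mode density is

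$$
\rho(r)=\sum_n\int\frac{dp}{2\pi}\,f\big(\sqrt{p_n^2+p^2}\big)\,|\psi_n(\boldsymbol r)|^2 .
$$

Equation (3) gives $\rho\le C$ for $s\ge1$ and $\int d^2r\,\rho\le CR^2$. For $\eta>0$ and $s<1$ it gives

$$
\Big|\rho-\frac{\Lambda}{\pi}n\Big|\le C\big(\sqrt{kn}+k\big). \tag{5}
$$

## IV. Free energy and boundary-layer gap equation

The NJL interaction is $\frac G2[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\psi)^2]$. We combine the two mean fields into a complex mass $M(r,\theta,z)$. It is arbitrary, except that we take it periodic in $z$. The period is also arbitrary, and none of our estimates depends on it.

To regulate a nonconstant mass, we write $f$ as a superposition of sharp cutoffs $\lambda$ with the positive weight $d\nu=-df$. For each $\lambda$, let $\mathcal M$ be the matrix of $M$ between the modes $\psi_ne^{ipz}$ with $p_n^2+p^2\le\lambda^2$. On these modes,

$$
H=H_0+X,\qquad X=\begin{pmatrix}0&\mathcal M\\ \mathcal M^\dagger&0\end{pmatrix}.
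$$

The free energy per unit length is

$$
\mathcal F[M]=\frac{\|M\|^2}{2G}-\mathrm{Tr}\,[\omega(H)-\omega(H_0)],\qquad \omega(E)=T\ln\Big(2\cosh\frac E{2T}\Big), \tag{6}
$$

with $\omega=|E|/2$ at $T=0$. Here $\|M\|^2$ is the $z$ average of $\int d^2r\,|M|^2$, and Tr is the trace per unit length, integrated with $d\nu$.

After a Bloch decomposition in $z$, Tr is a positively weighted average of traces of finite matrices. The usual matrix inequalities therefore apply, and we write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. A minimizer exists for each period, because $\mathcal F$ is coercive and weakly lower semicontinuous.

Every minimizer satisfies the gap equation

$$
M(\boldsymbol r,z)=G\int d\nu\;\mathrm{tr}\,\Gamma_\lambda(\boldsymbol r,z;\boldsymbol r,z), \tag{7}
$$

where $\Gamma_\lambda$ is the upper right block of $\tanh(H/2T)$, or of $\mathrm{sgn}\,H$ at $T=0$. Evaluating the right-hand side as if $M$ were constant gives, at $T=0$, exactly the LDA equation of Ref. [2]. Since $\Gamma_\lambda$ has norm at most one,

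$$
|M|\le G\rho . \tag{8}
$$

We next introduce the problem that will govern the boundary layer. Its variables are $t=ks$, $x=\kappa/k$, and

$$
g=\frac{Gk^2}{2\pi}.
$$

We write $(\cdot,\cdot)$ for the inner product of $L^2(0,\infty)$ and set $v_x(t)=2xe^{-2xt}$. A real profile $m(t)$ gives the edge mode $x$ the mass $\Delta(x)=(v_x,m)$. We define

$$
\mathcal I[m]=\frac{(m,m)}{2g}-\int_0^1dx\,\Phi\big(\Delta(x)^2\big),\qquad
\Phi(y)=\frac2\pi\int_0^\infty dp\,f(p)\Big[\omega\big(\sqrt{p^2+y}\big)-\omega(p)\Big].
$$

The function $\omega(\sqrt y)$ is increasing and strictly concave in $y$, and so is $\Phi$. We also need

$$
w(\Delta)=2\Phi'(\Delta^2)=\int_0^\infty\frac{dp}{\pi}f(p)\,\frac{\tanh(\varepsilon/2T)}{\varepsilon},\qquad\varepsilon=\sqrt{p^2+\Delta^2}.
$$

The stationarity condition of $\mathcal I$ is

$$
\Delta(x)=g\int_0^1dx'\,\frac{2xx'}{x+x'}\,w\big(\Delta(x')\big)\Delta(x'),\qquad
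m(t)=g\int_0^1dx\,v_x(t)\,w\big(\Delta(x)\big)\Delta(x). \tag{9}
$$

Let $c_0$ be the largest eigenvalue of the kernel $(v_x,v_{x'})=2xx'/(x+x')$ on $L^2(0,1)$. This Gram kernel is positive, its trace is $1/2$, and the trace of its square is $S=3-4\ln2$. Hence $c_0\ge2S>1/4$ and $c_0^2\le S\le c_0^2+(\frac12-c_0)^2$. It follows that

$$
0.4762<c_0<0.4769 . \tag{10}
$$

The functional $\mathcal I$ has a nonnegative minimizer $m_*$. Indeed, $\Phi(\Delta^2)\le\Lambda|\Delta|/\pi$, the map $m\mapsto\Delta$ is compact, and $\mathcal I[|m|]\le\mathcal I[m]$. There are two cases.

- If $gc_0w(0)\le1$, then $m_*=0$, because $\Phi(y)<w(0)y/2$ for $y>0$.
- If $gc_0w(0)>1$, a small multiple of the most unstable profile makes $\mathcal I$ negative. Then $m_*>0$ by Eq. (9). This is always the case at $T=0$, where $w(0)=\infty$.

We write $\mathcal I_*=\mathcal I[m_*]$, $\Delta_*(x)=(v_x,m_*)$, and $w_x=w(\Delta_*(x))$. The property that will exclude any gain from modulating the mass along the wall is

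$$
xx'\,\frac{w_x+w_{x'}}{2}\le\bar x^2\,w_{\bar x},\qquad \bar x=\frac{x+x'}{2}. \tag{11}
$$

To prove it, we show that $\beta(x)=xw_x$ is increasing and concave. This is clear if $m_*=0$. Otherwise we proceed in three steps.

1. By Eq. (9), $x/\Delta_*(x)$ is a weighted harmonic mean of the functions $x+x'$, up to a positive factor. It is therefore increasing and concave.
2. The function $(A^{-2}+B^{-2})^{-1/2}$ is jointly concave and increasing. Taking $A=x/p$ and $B=x/\Delta_*$ shows that $V=x/\varepsilon$ is increasing and concave in $x$.
3. The function $V\tanh(x/2TV)$ is jointly concave and increasing in $(x,V)$, because $\tanh$ is concave and increasing on $[0,\infty)$ and vanishes at zero. Integrating it with $f\,dp/\pi$ gives $\beta$.

The left-hand side of Eq. (11) equals

$$
\tfrac12\bar x\,[\beta(x)+\beta(x')]-\tfrac14(x-x')[\beta(x)-\beta(x')].
$$

This is at most $\bar x\beta(\bar x)$, as claimed.

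Since $(v_x,v_x)=x$ and $\beta$ is bounded, the operator

$$
\mathcal K=\int_0^1dx\,w_x\,|v_x)(v_x|
$$

is of trace class. It obeys $g\mathcal K\le1$. For $m_*=0$ this is the condition $gc_0w(0)\le1$. For $m_*>0$, Eq. (9) reads $g\mathcal Km_*=m_*$. The kernel of $\mathcal K$ is strictly positive, so by the Perron–Frobenius theorem this eigenvalue is the largest one and is simple.

Bounding $\Phi$ by its tangent at $\Delta_*^2$ now gives

$$
\mathcal I[m]\ge\mathcal I_*+\frac1{2g}\big(m,(1-g\mathcal K)m\big),
$$

with equality only if $\Delta^2=\Delta_*^2$. The argument applies to any positive solution of Eq. (9). Such a solution is therefore unique and equals $m_*$.

## V. Self-consistent mass at the boundary

Below, $\langle\cdots\rangle$ denotes the average over $\theta$ and $z$.

### A. Mass profile and critical line

**Result 1.** *Fix $eB$, $\eta>0$, $T\ge0$, and $g>0$, and let $R\to\infty$ with $G=2\pi g/k^2$. Every minimizer $M$ of Eq. (6) satisfies*

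$$
\frac{\mathcal F[M]}{kR}\to\mathcal I_*,\qquad \sup_{0\le s\le R}\Big|\big\langle|M|^2\big\rangle^{1/2}-m_*(ks)\Big|\to0 . \tag{12}
$$

*The limit $\mathcal I_*$ is attained by the real field $m_*(ks)$, restricted to $s<1$. If $gc_0w(0)<1$, then $M$ vanishes identically for all sufficiently large $R$.*

We derive the lower bound on $\mathcal F$ here, and complete the proof in Appendix B. By Eqs. (5) and (8), $\|M\|\le C$, and the region $s\ge1$ contributes only $O(G^2R^2)=o(1)$ to $\|M\|^2$. Set $m(t,\theta,z)=M$ for $t<k$ and $m=0$ otherwise. Then

$$
\frac{\|M\|^2}{2G}=kR\Big[\frac{\langle(m,m)\rangle}{2g}+o(1)\Big].
$$

First we remove all modes except the edge modes. Let $\mathcal M^e$ and $X^e$ be obtained by replacing each $\psi_n$ with $e_n$ in the matrix elements, and put $\delta_n=\psi_n-e_n$. The transverse matrix elements differ by $\int\delta_n^\dagger M\psi_{n'}+\int e_n^\dagger M\delta_{n'}$.

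The $\psi_n$ are orthonormal, and the $e_n$ are orthogonal with norm at most one. We apply Bessel's inequality to $n'$ in the first term and to $n$ in the second. Equation (3) then gives

$$
\|\mathcal M-\mathcal M^e\|_2\le C\sqrt k\,\|M\|. \tag{13}
$$

Since $\mathrm{Tr}\,1\le CR^2$, the trace norm of this difference is at most $CR^{3/2}\|M\|$. Because $|\omega'|\le\frac12$, we have $|\mathrm{Tr}\,\omega(H)-\mathrm{Tr}\,\omega(H')|\le\frac12\|H-H'\|_1$. Replacing $X$ by $X^e$ thus changes $\mathcal F$ by $o(kR)$.

Next we use the concavity of $\omega(\sqrt y)$. By Jensen's inequality, $\mathrm{Tr}\,\omega(H)$ is at most the sum of $\omega\big(\sqrt{(H^2)_{ii}}\big)$ over any orthonormal basis. We choose the states with definite $n$, $p$, and chirality. The cross term $\{H_0,X^e\}$ flips chirality and has no diagonal elements.

Let $M_{jj'}(z)=\int d^2r\,e_j^\dagger Me_{j'}$. By Parseval's identity in $z$, the diagonal element of $(X^e)^2$ is at most $\sum_{j'}\langle|M_{jj'}|^2\rangle$ for one chirality and $\sum_{j'}\langle|M_{j'j}|^2\rangle$ for the other. Call the mean of these two numbers $Y_j$. Setting $p_j=0$ can only increase both $f$ and the increment of $\omega$. Hence

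$$
\mathrm{Tr}\,[\omega(H_0+X^e)-\omega(H_0)]\le\sum_j\Phi(Y_j)
\le\sum_j\Big[\Phi(\Delta_{*j}^2)+\tfrac12w_{x_j}\big(Y_j-\Delta_{*j}^2\big)\Big], \tag{14}
$$

where $x_j=\kappa_j/k$ and $\Delta_{*j}=\Delta_*(x_j)$.

Finally we expand $m=\sum_qm_q(t,z)e^{iq\theta}$. With $\bar x=(x_j+x_{j'})/2$,

$$
M_{jj'}=\frac{\sqrt{x_jx_{j'}}}{\bar x}\,(v_{\bar x},m_{j-j'}).
$$

Inequality (11) therefore yields

$$
\sum_jw_{x_j}Y_j=\sum_{j,j'}\frac{w_{x_j}+w_{x_{j'}}}{2}\big\langle|M_{jj'}|^2\big\rangle
\le\sum_q\sum_{\bar x}w_{\bar x}\big\langle|(v_{\bar x},m_q)|^2\big\rangle .
$$

For each $q$, the points $\bar x$ belong to a lattice of spacing $1/kR$ in $(0,1)$. The operator $w_x|v_x)(v_x|$ is bounded and norm continuous on $(0,1]$, so its Riemann sums converge to $\mathcal K$ uniformly in the lattice offset. We obtain

$$
\sum_jw_{x_j}Y_j\le kR\,\big[\langle(m,\mathcal Km)\rangle+o(1)\langle(m,m)\rangle\big]. \tag{15}
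$$

The remaining terms in Eq. (14) are Riemann sums for $-kR\int_0^1[\frac12w_x\Delta_*^2-\Phi(\Delta_*^2)]\,dx=-kR\,\mathcal I_*$. Altogether,

$$
\frac{\mathcal F[M]}{kR}\ge\mathcal I_*+\frac1{2g}\big\langle\big(m,(1-g\mathcal K)m\big)\big\rangle-o(1). \tag{16}
$$

The second term is nonnegative, which gives the lower bound.

Result 1 determines the critical line, including possible first-order transitions and transitions to modulated states. For the boundary condition of Ref. [2] and any $T>0$,

$$
G_c(T,R)=\frac{8\pi\,[1+o(1)]}{c_0\,w(0)\,(eBR)^2}. \tag{17}
$$

For a sharp cutoff and $T\ll\Lambda$, we have $\pi w(0)\simeq\ln(2e^\gamma\Lambda/\pi T)$, with $\gamma$ Euler's constant. The limiting critical line then takes the form

$$
T_c\simeq\frac{2e^\gamma}{\pi}\,\Lambda\,\exp\Big[-\frac{8\pi^2}{c_0\,G\,(eBR)^2}\Big]. \tag{18}
$$

The surface thus behaves like a bulk lowest Landau level with $eB$ replaced by $c_0k^2$. The constant $c_0$ does not depend on $f$.

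Let us compare this with the LDA. By Eqs. (3) and (4), its criterion for a nonzero mass at depth $s$ becomes $gw(0)\,n(s)/n(0)>1$. Its threshold is therefore Eq. (17) with $c_0$ replaced by 1, which is too small by the factor $1/c_0\simeq2.10$. Throughout the window $1<gw(0)<1/c_0$, the LDA predicts a finite mass on the wall, while the true minimizer is exactly zero. The reason is that an edge mode feels the mass averaged over its whole depth.

The shape differs as well. At $T>0$ the LDA mass vanishes beyond a finite value of $t$. In the broken phase, Eq. (9) gives $\Delta_*(x)\ge x\Delta_*(1)$ and $w_x\ge w_1$, so $m_*(t)$ decays no faster than $t^{-3}$.

### B. Fixed coupling, density, and rotation

We now hold $G$ fixed. We also allow a chemical potential $\mu$ and a rigid rotation $\Omega$, by subtracting $\mu+\Omega J_z$ from $H$ and $H_0$ inside $\omega$ in Eq. (6). The cutoff is unchanged, as in Ref. [3], and Eq. (8) still holds.

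**Result 2.** *Fix $G>0$, $eB$, $\eta>0$, $T$, and $\mu$, and let $|\Omega|R\le1$. As $R\to\infty$, every minimizer satisfies*

$$
\frac{\big\||M|-G\Lambda n/\pi\big\|}{\|G\Lambda n/\pi\|}=O(R^{-1/2}),\qquad
\mathcal F[M]=-\frac{1-\ln2}{3\pi^3}\,G\Lambda^2k^3R+O(R^{7/2}). \tag{19}
$$

*On the wall, the ratio of $|M|$ to $G\Lambda k^2/2\pi^2$ tends to 1 in mean square.*

For $\eta=1$ the wall mass is $G\Lambda(eBR)^2/8\pi^2$.

To derive this, we use the bound $|j|\le CR^2(1+\lambda)$ for the retained modes, proved in Appendix A. It gives $\|H_0-\mu-\Omega J_z\|_1\le CR^3$. Together with $0\le\omega(E)-|E|/2\le T\ln2$, this implies

$$
\mathcal F[M]=\frac{\|M\|^2}{2G}-\|\mathcal M\|_1+O(R^3),
$$

uniformly in $M$. Factoring $M$ into two square roots and using the Cauchy–Schwarz inequality shows that $\|\mathcal M\|_1\le\int d^2r\,\rho\,\langle|M|\rangle$, with equality if $M\ge0$. Therefore

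$$
\mathcal F[M]\ge\frac{\big\||M|-G\rho\big\|^2}{2G}-\frac G2\|\rho\|^2-CR^3,\qquad
\mathcal F[G\rho]\le-\frac G2\|\rho\|^2+CR^3 .
$$

Every minimizer thus has $\||M|-G\rho\|^2\le CR^3$. Equation (5) gives $\|\rho-\Lambda n/\pi\|^2\le CR^3$. From Eq. (4),

$$
\int_0^\infty n^2\,ds=\frac{k^3}{2\pi^2}\int_0^1\!\!\int_0^1\frac{xx'}{x+x'}\,dx\,dx'=\frac{(1-\ln2)\,k^3}{3\pi^2}.
$$

These three statements prove Eq. (19). The wall value follows from the continuity estimate in Appendix B.

Reference [3] found numerically that rotation competes with the surface catalysis. Equation (19) shows that the surface prevails at large $R$ for every causal $\Omega$. It also shows that the free energy per unit length scales as $R^4$, so the regulated model has no thermodynamic limit at fixed $G$ when $\eta>0$. The wall mass then exceeds the cutoff, and the scaling of Result 1 is the one that keeps it finite.

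### C. Gauge-covariant boundary condition

**Result 3.** *For $\eta=0$, every minimizer obeys $|M|\le CG$ everywhere, uniformly in $R$, $T$, $\mu$, and $\Omega$. For $T>0$ and $\mu=\Omega=0$, the critical coupling is bounded below by a positive constant independent of $R$.*

Here $k=0$, so Eq. (3) gives $\rho\le C$ up to the wall. The first claim is then Eq. (8). For the second, we apply Jensen's inequality as before and bound $\omega(\sqrt y)$ by its tangent:

$$
\mathcal F[M]\ge\frac{\|M\|^2}{2G}-\mathrm{Tr}\Big[\frac{\tanh(|H_0|/2T)}{4|H_0|}X^2\Big]. \tag{20}
$$

The last trace is at most $\|X\|_2^2/8T\le\|M\|^2\sup\rho/4T$. Hence $G_c\ge2T/\sup\rho$.

## VI. Conclusion

We have shown that surface magnetic catalysis is a property of the global mean-field minimum, as anticipated in Ref. [2]. In a wide cylinder its profile is given by Eq. (9), and modulation along the wall does not lower the leading free energy. The critical coupling contains the constant $c_0\simeq0.476$, which the LDA replaces by 1.

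The strength of the effect depends on the boundary condition through $k$, the mismatch between Eq. (1) and the gauge-covariant condition. The wall mass at fixed coupling is proportional to $k^2$, and its growth with $R$ is absent at $k=0$. A lattice test or an application to a real material therefore has to identify which boundary condition is realized.

Our results have the following limits. They are asymptotic in $R$ and hold in mean-field theory, with the regulator extended to nonconstant masses as in Eq. (6). In Result 1 we determine the root-mean-square profile, and leave open the local phase and amplitude along the wall. Result 3 does not exclude a bounded enhancement near the wall. Noncircular cross sections and fluctuations of the mean field remain to be studied.

## Appendix A: Estimates for the modes

We prove Eq. (3). We repeatedly use the fact that, for an orthonormal family of functions, the sum of squares at a point equals the largest squared value there of a normalized linear combination.

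*Interior.* A normalized combination $\psi$ of modes with $p_n\le\lambda$ has $\|Q^2\psi\|\le\lambda^2$. If $s\ge1$, the unit disk around $\boldsymbol r$ lies inside the cross section. In the symmetric gauge centered at $\boldsymbol r$, the operator $Q^2$ on this disk is a fixed elliptic operator. Interior regularity gives $|\psi(\boldsymbol r)|\le C(1+\lambda^2)$, which is the second line of Eq. (3).

*Regular sectors.* Integration by parts in channel $j$ gives

$$
\|Q\psi\|^2=\|(\nabla-ie\boldsymbol A)\psi\|^2-b\int\psi^\dagger\sigma_z\psi
+\Big(\kappa_j+\frac1{2R}\Big)|u(R)|^2-\Big(\kappa_j-\frac1{2R}\Big)|d(R)|^2 . \tag{A1}
$$

Under Eq. (1) the boundary terms are nonnegative, except possibly for spin down with $j_0<j<\alpha$. We call all other sectors regular.

In a regular sector the radial operator has a Dirichlet or repulsive Robin condition. Its heat kernel is therefore pointwise below the corresponding Neumann kernel. Summing over sectors gives

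$$
\sum_{\rm regular}e^{-\tau p_n^2}|\psi_n(\boldsymbol r)|^2\le2e^{\tau b}K_A(\tau;\boldsymbol r,\boldsymbol r),
$$

where $K_A$ is the magnetic Neumann heat kernel of the disk. The diamagnetic inequality states that $|K_A|\le K_0$ [13], and $K_0(\tau;\boldsymbol r,\boldsymbol r)\le C/\tau$ for $\tau\le R^2$ [14]. With $\tau=(1+\lambda)^{-2}$, the regular sectors contribute at most $C(1+\lambda)^2$ to Eq. (3). This completes the case $\eta=0$.

If $|j|>\alpha+\frac12$, both sectors are regular. The centrifugal term in Eq. (A1) then gives $p_n^2+b\ge(|j|-\frac12-\alpha)^2/R^2$. This is the bound on $j$ used in Sec. V B.

*Remaining sectors.* Let $j_0<j<\alpha$ and $\kappa=\kappa_j$. On the strip $s<1$ we have $0<W'\le C$. The solution of $a^\dagger\xi=0$ with $\xi(R)=1$ is thus $\xi=e^{-\kappa s+O(s^2)}$. Any radial function satisfies

$$
d(r)=d(R)\,\xi(r)+\zeta(r),\qquad \zeta(r)=\int_r^R\frac{\xi(r)}{\xi(r')}\,(a^\dagger d)(r')\,dr' .
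$$

The kernel is at most $Ce^{-\kappa(r'-r)}$. The Cauchy–Schwarz and Young inequalities give, on the strip,

$$
\sup|\zeta|\le\frac{C\|a^\dagger d\|}{\sqrt{1+\kappa}},\qquad \|\zeta\|\le\frac{C\|a^\dagger d\|}{1+\kappa}. \tag{A2}
$$

Let $d$ be a normalized combination of modes with $p_n\le\lambda$, so that $\|a^\dagger d\|\le\lambda$. On the strip $\|\xi\|^2$ is of order $(1+\kappa)^{-1}$. Equation (A2) therefore implies $|d|^2\le C(1+\kappa)(1+\lambda)^2$ there.

There are at most $R\sqrt k+1$ channels with $\kappa<\sqrt k$. Including the factor $1/2\pi r$, they contribute at most $Ck(1+\lambda)^2$ to Eq. (3).

Now let $\kappa\ge\sqrt k$. Cut $\xi$ off smoothly between $s=\frac12$ and $s=1$, and normalize it to obtain $\tilde d$. Then $\|a^\dagger\tilde d\|\le Ce^{-\kappa/3}$, which proves the bound on $p_j$.

The second eigenvalue of this sector is at least $2b$. Indeed, the solution $r^{-j}e^{br^2/4}$ of $a^\dagger d=0$ is not normalizable, so the sector has no zero mode. Its eigenvalues then coincide with those of the spin-up Dirichlet problem. By the min-max principle these lie above the Landau values $0,2b,\dots$.

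It follows that the positive ground state $d_j$ obeys $\|d_j-\tilde d\|\le Ce^{-\kappa/3}$. Applying Eq. (A2) to $d_j$ gives $d_j(R)=\sqrt{2\kappa}\,[1+O(\kappa^{-2})]$ and

$$
\big|d_j-\sqrt{2\kappa}\,e^{-\kappa s}\big|\le C\qquad(s<1).
$$

Finally, let $d$ be a normalized combination of the other modes with $p_n\le\lambda$. It is orthogonal to $d_j$, so $|\int\tilde d\,d|\le Ce^{-\kappa/3}$. By Eq. (A2), this integral equals $d(R)\int\tilde d\,\xi+O(\lambda/\kappa)$, and $\int\tilde d\,\xi$ is of order $\kappa^{-1/2}$. Hence $|d|\le C(1+\lambda)\kappa^{-1/2}$ on the strip.

Each of the at most $kR+1$ edge channels thus contributes at most $C(1+\lambda)^2/R$. This proves Eq. (3).

## Appendix B: Convergence of the minimizers

*Upper bound.* Take $M=m_*(ks)$ for $s<1$ and $M=0$ otherwise. Then $\mathcal M^e$ is diagonal in $j$ and $p$, with entries $\Delta_{*j}+o(1)$ uniformly in $j$.

The operator $H_0$ connects each edge mode to its spin-up partner with matrix element $p_j$. We drop these elements and set $p_j=0$ in $f$, at a total cost of at most $C\sum_jp_j=o(1)$. The edge modes then decouple into $2\times2$ blocks with eigenvalues $\pm\sqrt{p^2+(\Delta_{*j}+o(1))^2}$.

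Together with Eq. (13), this gives $\mathcal F=kR\,[\mathcal I_*+o(1)]$. With Eq. (16), the first limit in Eq. (12) follows.

*Shape and amplitude.* For a minimizer, the second term of Eq. (16) must tend to zero. If $m_*>0$, the operator $1-g\mathcal K$ has a gap above its zero mode $m_*$. Therefore

$$
m=c(\theta,z)\,m_*(t)+o(1)
$$

in mean square, for some function $c$.

To fix the amplitude, use the same $M$ as a trial field at another coupling $g'$. Any limit point $\mathcal N$ of $\langle(m,m)\rangle$ satisfies

$$
\mathcal I_*(g)+\Big(\frac1{2g'}-\frac1{2g}\Big)\mathcal N\ge\mathcal I_*(g')\qquad\text{for all }g'>0. \tag{B1}
$$

Because $0\le w(\Delta)\Delta\le\Lambda/\pi$, the nonnegative solutions of Eq. (9) lie in a compact set when $g$ is bounded. Uniqueness then makes $m_*$ continuous in $g$. Consequently $\mathcal I_*$ is differentiable in $1/2g$, with derivative $(m_*,m_*)$.

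Letting $g'\to g$ from both sides in Eq. (B1) gives $\mathcal N=(m_*,m_*)$. This also covers the case $m_*=0$. Thus $\langle|m|^2\rangle^{1/2}\to m_*$ in $L^2(dt)$.

*Continuity up to the wall.* Expand the kernel in Eq. (7) in the modes $\psi_n$, and replace each of them by $e_n$. We use $\|\Gamma_\lambda\|\le1$, Eq. (3), and $\sum_j|e_j|^2\le Ck^2$. The Cauchy–Schwarz inequality shows that the replacement changes $M$ by at most $CGk^{3/2}$.

Since $\sum_j|\partial_se_j|^2\le Ck^4$, the resulting function has $s$ derivative at most $CGk^3$ on the strip. Hence $M/(Gk^2)$ is Lipschitz in $t$ up to an error $O(k^{-1/2})$, uniformly in $\theta$ and $z$.

Convergence in $L^2(dt)$ therefore implies uniform convergence on the strip, including $t=0$. For $s\ge1$, Eq. (8) gives $|M|\le CG$, which is negligible compared with $Gk^2$. This proves the second limit in Eq. (12) and the wall value in Result 2.

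*Exact vanishing.* Let $gc_0w(0)<1$, which requires $T>0$. The square root of the trace in Eq. (20) is a seminorm of $X$ bounded by $\|X\|_2/\sqrt{8T}$. By Eq. (13), replacing $X$ with $X^e$ changes this square root by at most $C\sqrt k\,\|M\|=o(G^{-1/2})\|M\|$.

For $X^e$ the trace is at most $\frac12w(0)\sum_jY_j$. We bound this by Eq. (15) with $m_*=0$, for which the norm of $\mathcal K$ is $c_0w(0)$. The result is

$$
\mathcal F[M]\ge\big[1-gc_0w(0)-o(1)\big]\frac{\|M\|^2}{2G}.
$$

For large $R$ this is positive unless $M=0$, which completes the proof of Result 1.
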